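\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Gr}{\operatorname{Gr}}

\title[No phantom maps between Landweber exact spectra]{An elementary proof that there are no phantom maps between equivariant Landweber exact spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wisdom proved that, for a compact abelian Lie group $A$, every phantom map between $A$-Landweber exact spectra is null. We give a short proof that builds the nullhomotopy directly, using Milnor's exact sequence and Zorn's lemma. It needs no representability theorem, no resolutions and no spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

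Let $A$ be a compact abelian Lie group. All spectra are genuine $A$-spectra, and $M^n(X)=[X,\Sigma^nM]$ denotes equivariant homotopy classes. A map $E\to M$ is \emph{phantom} if its composite with every map from a finite spectrum to $E$ is null. By Spanier--Whitehead duality, this says that it induces the zero map of homology theories on spectra.

Let $MU_A$ be tom Dieck's complex cobordism spectrum. A spectrum $E$ is \emph{$A$-Landweber exact} if, for some $MU_A^*$-module $N$ concentrated in even degrees, there is an isomorphism
\begin{equation}\label{eq:L}
E^*(X)\cong MU_A^*(X)\otimes_{MU_A^*}N
\end{equation}
natural in finite spectra $X$. This includes the ring spectra considered in \cite{Wis}, for which $N=E^*$.\footnote{Evenness of the coefficients is also used throughout \cite{Wis}, and it cannot be dropped. For trivial $A$, the phantom maps $H\mathbb Q\to MU\vee\Sigma MU$ form the nonzero group $\operatorname{Ext}(\mathbb Q,\mathbb Z)$.} Examples are $MU_A$, $KU_A$, $BP_A$ and their $p$-localizations \cite{Wis}. Li \cite{Li} has recently characterized the modules $N$ that occur. We put no restriction on the cardinality of $N$.

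\begin{theorem}[{\cite[Theorem 4.9]{Wis}}]\label{thm:main}
Every phantom map between $A$-Landweber exact spectra is null.
\end{theorem}

We also prove Wisdom's more general form of this theorem. The \emph{finite complex spectra} are those built by finitely many extensions from the spheres $S^{V-W}$, where $V$ and $W$ are complex representations. A spectrum $E$ is \emph{complex generated} if every map from a finite spectrum to $E$ factors through a finite complex spectrum. A spectrum $M$ is \emph{complex stable} if $M^{*}(S^V\wedge X)\cong M^{*-2\dim_{\mathbb C}V}(X)$ for complex representations $V$ and finite spectra $X$.

\begin{theorem}[{\cite[Theorem 4.8]{Wis}}]\label{thm:gen}
If $E$ is complex generated, $M$ is complex stable and $M^*(S^0)$ is concentrated in even degrees, then every phantom map $E\to M$ is null.
\end{theorem}

\subsection*{Earlier proofs}
For trivial $A$ the result is attributed to Hopkins in \cite{Wis}. Proofs are given by Hovey and Strickland \cite[\S2]{HS} and by Lurie \cite{Lur}. The only proof for general $A$ that I know of is Wisdom's, which follows Lurie's.

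That proof forms the wedge of all finite complex spectra over $E$, and a second wedge indexed by all maps between them. It compares $E$ with the cofibre $F$ of a map between these wedges. A transformation of homology theories is constructed, and Adams's representability theorem \cite{Ada,Nee} is needed to realize it by a map $E\to F$. This exhibits a certain fibre as a retract of the second wedge, whose odd cohomology vanishes by a spectral sequence. The general theory of phantom maps in \cite[\S4]{CS} rests on the same kind of resolution and on the same theorem of Adams.

\subsection*{What is new}
The contribution of this note is the direct argument of Section~\ref{sec:crit}, which replaces all of these steps, including Adams's theorem. We take a maximal partial nullhomotopy. If it is not defined everywhere, Milnor's sequence extends it over countably many more cells. Exhausting an object by pure subobjects in countable steps is a familiar device in module theory, in the tradition of Kaplansky and Eklof (see \cite{EM}). Cellular arguments were also applied to nonequivariant phantom maps by Ohkawa \cite{Ohk}.

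Section~\ref{sec:ded} deduces the two theorems. Its geometric input is the Schubert decomposition, as in \cite{Wis}, here reduced to one induction. No result of \cite{Wis} is used.

\subsection*{Standard facts}
We work with the equivariant CW spectra of \cite[Chapter I]{LMS}. Every spectrum is equivalent to one, and $[E,M]$ consists of actual homotopy classes when $E$ is CW. Inclusions of subcomplexes are cofibrations. A CW spectrum is \emph{countable} if it has countably many cells. We use three further facts.

\begin{itemize}
\item \emph{Compactness.} Each cell lies in a finite subcomplex. Each map or homotopy from a finite CW spectrum lands in a finite subcomplex.
\item \emph{Countability.} There are countably many finite spectra $X$ up to equivalence, and $[X,K]$ is countable when $K$ is countable. This follows by induction on cells: $A$ has countably many closed subgroups, and the groups $\pi_*^H(\Sigma^\infty A/J_+)$ are countable by the tom Dieck splitting \cite[Chapter V]{LMS}.
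\item \emph{Milnor's sequence} \cite{Mil}. If $K$ is the union of subcomplexes $X_1\subset X_2\subset\cdots$, then the kernel of $M^0(K)\to\lim M^0(X_n)$ is $\lim^1M^{-1}(X_n)$.
\end{itemize}

\section{Building the nullhomotopy}\label{sec:crit}

Fix any spectrum $M$, and consider the following condition on a spectrum $E$:
\begin{equation}\tag{$*$}
\text{every map from a finite spectrum to $E$ factors through a finite $Y$ with $M^{-1}(Y)=0$.}
\end{equation}
All factorizations are up to homotopy.

\begin{proposition}\label{prop}
If $E$ satisfies $(*)$, then every phantom map $f\colon E\to M$ is null.
\end{proposition}

We may take $E$ to be CW. Call a subcomplex $B\subset E$ \emph{pure} if $[X,B]\to[X,E]$ is injective for all finite $X$. By the long exact sequence, this holds if and only if every map from a finite spectrum to $E/B$ lifts to $E$.

\begin{lemma}\label{lem:step}
A CW spectrum $E\neq\ast$ satisfying $(*)$ has a pure subcomplex $K\ne\ast$ such that every phantom map $K\to M$ is null.
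\end{lemma}

\begin{proof}
Start with a finite subcomplex $K_0\neq\ast$. Given a countable subcomplex $K_n$, there are countably many homotopy classes of maps from finite spectra to $K_n$. For each one that becomes null in $E$, adjoin to $K_n$ a finite subcomplex containing a nullhomotopy. Call the result $K_{n+1}$. Then $K=\bigcup K_n$ is countable, and it is pure by compactness.

Next, $K$ satisfies $(*)$. Given $x\colon X\to K$ with $X$ finite, factor $X\to K\subset E$ through a map $u\colon X\to Y$ as in $(*)$. Let $w\colon W\to X$ be the fibre of $u$. Then $W$ is finite and $xw$ is null in $E$, hence null in $K$. So $x$ factors through $u$.

Finally, write $K$ as a union of finite subcomplexes $X_1\subset X_2\subset\cdots$. By $(*)$ and compactness, for each $n$ some inclusion $X_n\subset X_m$ factors through a $Y$ with $M^{-1}(Y)=0$. Thus $M^{-1}(X_m)\to M^{-1}(X_n)$ is zero. It follows that $\lim^1M^{-1}(X_n)=0$, so every phantom map $K\to M$ is null by Milnor's sequence.
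\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Consider pairs $(B,h)$, where $B\subset E$ is pure and $h\colon CB\to M$ is a nullhomotopy of $f|_B$, defined on the cone of $B$. Order the pairs by extension. There is a pair with $B=\ast$, and the union of a chain of pure subcomplexes is pure by compactness. So Zorn's lemma gives a maximal pair $(B,h)$. Suppose that $B\ne E$.

Together $f$ and $h$ define a map
\[
g\colon E/B\simeq E\cup CB\longrightarrow M .
\]
Maps from finite spectra to $E/B$ lift to $E$, so $g$ is phantom and $E/B$ satisfies $(*)$. Apply Lemma~\ref{lem:step} to $E/B$, and write the resulting subcomplex as $K=B'/B$ with $B'\supsetneq B$. Then $B'$ is pure in $E$, because maps from finite spectra lift along both maps in $E\to E/B\to E/B'$.

The restriction of $g$ to $B'\cup CB\simeq K$ is phantom, hence null. By the homotopy extension property it extends over $CB'$. This is a nullhomotopy of $f|_{B'}$ extending $h$, contrary to maximality. Hence $B=E$ and $f$ is null.
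\end{proof}

\section{Proofs of the theorems}\label{sec:ded}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Complex stability and evenness give $M^{-1}(S^{V-W})=0$. By exactness, the condition $M^{-1}(Y)=0$ is preserved by extensions, so it holds for every finite complex spectrum $Y$. Thus $E$ satisfies $(*)$, and Proposition~\ref{prop} applies.
\end{proof}

\begin{lemma}\label{lem:gr}
Let $U$ be a unitary representation and $\xi$ a complex $A$-vector bundle over the Grassmannian $\Gr_k(U)$. Then the suspension spectrum of the Thom space $\Gr_k(U)^\xi$ is a finite complex spectrum.
\end{lemma}

\begin{proof}
Induct on $\dim U$. If $k=0$ or $k=\dim U$, the Thom space is a complex representation sphere. Otherwise write $U=U'\oplus L$ with $L$ one-dimensional, which is possible because $A$ is abelian.

A $k$-plane not contained in $U'$ is uniquely the sum of a $(k-1)$-plane $Q\subset U'$ and the graph of a linear map $L\to Q^\perp\subset U'$. So the complement of the closed invariant submanifold $\Gr_k(U')$ is the total space of a complex $A$-vector bundle $\nu$ over $\Gr_{k-1}(U')$. On this complement, $\xi$ is pulled back from its restriction $\xi_0$ to the zero section. One-point compactification therefore gives a cofibre sequence
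\[
\Gr_k(U')^{\xi}\longrightarrow \Gr_k(U)^{\xi}\longrightarrow \Gr_{k-1}(U')^{\nu\oplus\xi_0},
\]
and the inductive hypothesis applies to both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be $A$-Landweber exact. By Theorem~\ref{thm:gen}, it suffices to show that $E$ has even coefficients, is complex stable and is complex generated. The first two properties follow from \eqref{eq:L} and the $MU_A^*$-linear Thom isomorphisms for $MU_A$.

By its construction \cite{tD}, $MU_A$ is a directed homotopy colimit of spectra $S^{-V}\wedge\Gr_{\dim V}(U)^\gamma$, where $U$ and $V$ are complex representations and $\gamma$ is the tautological bundle. By Lemma~\ref{lem:gr}, every even-degree $MU_A$-cohomology class of a finite spectrum is therefore pulled back from a finite complex spectrum.

Now let $x\colon X\to E$ be a map with $X$ finite. Use \eqref{eq:L} to write $x=\sum_{i=1}^r c_i\otimes n_i$ with homogeneous $c_i\in MU_A^*(X)$ and $n_i\in N$. The $n_i$ have even degree, hence so do the $c_i$. Thus $c_i=u_i^*y_i$ for maps $u_i\colon X\to Y_i$ to finite complex spectra and classes $y_i\in MU_A^*(Y_i)$. By naturality, $x$ is the composite
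\[
X\xrightarrow{\ (u_i)\ }Y_1\vee\dots\vee Y_r\xrightarrow{\ (y_i\otimes n_i)\ }E .
\]
So $E$ is complex generated.
\end{proof}

\begin{remark}
The proofs above are complete. For comparison, suppose that one grants Adams's theorem, as the earlier proofs do: every natural transformation $[-,E]\to[-,F]$ of functors on finite spectra is induced by a map $E\to F$. The resolutions are then still unnecessary, and Section~\ref{sec:crit} shrinks to the following paragraph.

Let $p\colon F\to E$ be the fibre of the phantom map $f$. For $Y$ as in $(*)$, the map $p_*\colon[Y,F]\to[Y,E]$ is bijective. Given $x\colon X\to E$ with $X$ finite, factor it as $x=yu$ through such a $Y$, and put $s(x)=p_*^{-1}(y)\,u$. Any two factorizations map to a third, by $(*)$ applied to their homotopy pushout as in \cite{Lur}. So $s$ is well defined and natural, and it comes from a map $s\colon E\to F$. The map $ps$ is the identity on homotopy groups, hence an equivalence. Since $fps=0$, we get $f=0$.
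\end{remark}

\begin{thebibliography}{LMS}

\bibitem[Ada]{Ada} J. F. Adams, \emph{A variant of E. H. Brown's representability theorem}, Topology \textbf{10} (1971), 185--198.

\bibitem[CS]{CS} J. D. Christensen and N. P. Strickland, \emph{Phantom maps and homology theories}, Topology \textbf{37} (1998), 339--364.

\bibitem[tD]{tD} T. tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology \textbf{9} (1970), 345--358.

\bibitem[EM]{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

\bibitem[HS]{HS} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[LMS]{LMS} L. G. Lewis, Jr., J. P. May and M. Steinberger, \emph{Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Li]{Li} Y. Li, \emph{An equivariant Landweber exact functor theorem for abelian compact Lie groups}, arXiv:2609.17519.

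\bibitem[Lur]{Lur} J. Lurie, \emph{Chromatic Homotopy Theory}, Lecture 17: Phantom maps, course notes, Harvard University, 2010.

\bibitem[Mil]{Mil} J. Milnor, \emph{On axiomatic homology theory}, Pacific J. Math. \textbf{12} (1962), 337--341.

\bibitem[Nee]{Nee} A. Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997), 619--645.

\bibitem[Ohk]{Ohk} T. Ohkawa, \emph{A vanishing theorem of Araki--Yosimura--Bousfield--Kan spectral sequences}, Hiroshima Math. J. \textbf{23} (1993), 1--14.

\bibitem[Wis]{Wis} N. Wisdom, \emph{Properties and examples of $A$-Landweber exact spectra}, arXiv:2401.12227.

\end{thebibliography}

\end{document}
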